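\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\widetilde{O}}

\title{Planar Diameter in $\OO(n^{3/2})$ Time without Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zheng and Prigan [arXiv 2026] showed that the diameter and all eccentricities of a real-weighted planar digraph can be computed in $\OO(n^{3/2})$ time. We give a simpler proof of their theorem. Our algorithm is deterministic. After one shortest path computation that removes negative weights, it needs only vertex separators, Dijkstra's algorithm and range trees. It uses no Voronoi diagrams, multiple-source shortest paths, distance oracles or $r$-divisions.

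The new ingredient is a three-step sweep over a matrix of distances, which decides whether some target is at distance at least $D$ from a source. Each wrong guess lets the sweep delete columns of the matrix, and the deleted columns pay for the guess.
\end{abstract}

\section{Introduction}

Consider an $n$-vertex digraph $G$ whose arcs have real weights and whose cycles all have nonnegative weight. The distance from $u$ to $v$ is denoted $d_G(u,v)$ and is $+\infty$ if there is no path. We wish to compute
\[
\operatorname{ecc}(u)=\max_{v\in V(G)}d_G(u,v)\quad\text{for all }u,
\qquad\text{and}\qquad
\operatorname{diam}(G)=\max_{u\in V(G)}\operatorname{ecc}(u).
\]

For general sparse graphs, the strong exponential time hypothesis rules out a truly subquadratic algorithm~\cite{RV13}. For planar graphs, Cabello~\cite{Cab19} obtained expected time\footnote{The notation $\OO(\cdot)$ suppresses factors polylogarithmic in the input size. Adding, subtracting and comparing reals takes unit time.} $\OO(n^{11/6})$ using additively weighted Voronoi diagrams. Gawrychowski, Kaplan, Mozes, Sharir and Weimann~\cite{GKMSW21} reached deterministic time $\OO(n^{5/3})$, and Fredslund-Hansen, Mozes and Weimann~\cite{FMW26} reached $\OO(n^{8/5})$ in the unweighted undirected case. The current record, $\OO(n^{3/2})$ for weighted digraphs, is due to Zheng and Prigan~\cite{ZP26}. We know of no other proof of this bound.

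All four planar algorithms compute Voronoi diagrams. Range searching alone was known to suffice for bounded treewidth~\cite{CK09} and, very recently, for approximating the diameter of a planar digraph~\cite{AKMR26}.

\subsection{Results}

We reprove the main theorem of~\cite{ZP26} in full.

\begin{theorem}[{\cite[Theorem~1]{ZP26}}]\label{thm:main}
Given an $n$-vertex planar digraph with real weights and no negative cycle, all eccentricities and the diameter can be computed deterministically in $\OO(n^{3/2})$ time.
\end{theorem}

The core of our proof is a statement about matrices. We view a matrix with $k$ rows and $b$ columns as a family of functions $f_x:[b]\to\R$, one per row $x$. The family is \emph{unimodal} if the difference of any two rows rises once and falls once as we go around the columns cyclically (Definition~\ref{def:unimodal}).

\begin{theorem}[Farthest vertex data structure]\label{thm:ds}
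A unimodal family with $k$ rows and $b$ columns can be preprocessed in $\OO(kb)$ time so that, for any $\omega\in\R^b$, the value
\[
\max_x\ \min_{i\in[b]}\ \bigl(\omega(i)+f_x(i)\bigr)
\]
can be computed in $\OO(b)$ time. Both algorithms are deterministic.
\end{theorem}

\paragraph*{Comparison with the proof of Zheng and Prigan.}
We keep three of their ideas. The first is the structure of planar distance profiles (Lemma~\ref{lem:planar}), whose proof goes back to Li and Parter~\cite{LP19}. The second is to store upper envelopes of profiles in a range tree. The third is to handle each pair of vertices at the level of a decomposition where the pair is split. The remaining machinery is replaced as follows.

\begin{center}
\begin{tabular}{p{0.53\linewidth}p{0.38\linewidth}}
\toprule
In \cite{ZP26} & Here\\
\midrule
Voronoi construction of Mozes and Prigan~\cite{MP26}, and the topology of Voronoi cells & A sweep on a linked list\\[2pt]
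Multiple-source shortest paths with persistent Euler tours, and suffix arrays & Sorting each column\\[2pt]
Almost-optimal distance oracle~\cite{MP26} & Dijkstra's algorithm\\[2pt]
Recursive $r$-division with few holes & Lipton--Tarjan separators\\
\bottomrule
\end{tabular}
\end{center}

The data structure of~\cite[Theorem~2]{ZP26} also reports a farthest vertex in each Voronoi cell. Ours returns only the overall maximum, which is all that Theorem~\ref{thm:main} requires. We make no attempt to save logarithmic factors.

\subsection{Technical Overview}

In the application, rows are targets, columns are separator vertices, and $\omega$ lists the distances from a source to the separator. Put $g_x(i)=\omega(i)+f_x(i)$. By binary search, it is enough to decide whether some row of $g$ has minimum at least $D$.

\paragraph*{Guessing a row minimum.}
We keep a list of columns. Range searching finds an entry $(x,s)$ of value at least $D$ that is a \emph{local} minimum of its row along the list. We check this guess naively, by walking away from $s$ in both directions. If nothing smaller turns up, the answer is yes. Otherwise we stop at the first smaller entry $(x,t)$ and delete all columns between $s$ and $t$. Each column is deleted at most once, so all walks together take $O(b)$ time.

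\paragraph*{Why columns can be deleted.}
We make the guesses in increasing order of the \emph{height} $h_x(s)=g_x(s)-f_x(1)$. Row $x$ is low at $s$ and $t$ and high at a deleted column $j$. If a later guess in a row $y$ needed column $j$, then $y$ would be high at $s$ and $t$ and low at $j$. The difference $h_y-h_x$ would then have two peaks, one on each side of $j$, separated by $j$ and by column~$1$. Unimodality forbids this.

The sweep is inspired by Fortune's sweep~\cite{For87} and Devillers's ear queue~\cite{Dev99}, although it builds no diagram. Searching two sides in lockstep is a standard device~\cite{ES81}.

\subsection{Organization}

Section~\ref{sec:prelim} states the classical tools we use. Section~\ref{sec:alg} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:ds}. Section~\ref{sec:unimodal} treats unimodal families, and Section~\ref{sec:ds} proves Theorem~\ref{thm:ds}.

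\section{Preliminaries}\label{sec:prelim}

Adjacency, degrees and components are taken in the underlying undirected graph, for which we fix a planar embedding. For a vertex set $P$, let $N(P)$ be the set of vertices outside $P$ that have a neighbor in $P$.

\paragraph*{Simplifying assumptions.}
Discard loops and all but the lightest of parallel arcs. We may assume that $G$ is connected, as otherwise every eccentricity is infinite. As in~\cite{ZP26}, let $W$ be the sum of the absolute weights, and add each missing reverse arc with weight $2W+1$. This creates no negative cycle and preserves finite distances, which are at most $W$. Infinite distances become larger than $W$, so they can be recognized at the end. Finally, replace each vertex of degree $m>3$ by a path of $m$ copies, joined in both directions by arcs of weight zero, and attach its edges to the copies in rotation order. This preserves planarity and eccentricities and leaves $O(n)$ vertices. Thus $G$ is connected, every arc has a reverse, and \emph{all degrees are at most three}.

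\paragraph*{Classical tools.}
Besides Dijkstra's algorithm, we use three results.

\begin{theorem}[Separators~\cite{LT79}]\label{thm:sep}
In an $m$-vertex planar graph one can find, in $O(m)$ time, a set of $O(\sqrt m)$ vertices whose removal leaves components with at most $2m/3$ vertices each.
\end{theorem}

\begin{theorem}[Range trees~{\cite[Chapter~5]{BCKO08}}]\label{thm:range}
Given $k$ points in $\R^3$, one can construct in $\OO(k)$ time a family of \emph{canonical subsets} of total size $\OO(k)$ with the following property. The points in any axis-parallel box form a union of $\OO(1)$ canonical subsets, which can be identified in $\OO(1)$ time.
\end{theorem}

\begin{theorem}[Negative weights~\cite{KMW10}]\label{thm:neg}
Distances from one vertex in an $n$-vertex real-weighted planar digraph with no negative cycle can be computed in $O(n\log^2n)$ time.
\end{theorem}

We apply Theorem~\ref{thm:neg} once, to compute $p(v)=d_G(v_0,v)$ for an arbitrary vertex $v_0$. In every auxiliary graph below, the weight of an arc $(u,v)$ is the length of some $u$-to-$v$ path of $G$. It therefore becomes nonnegative when $p(u)-p(v)$ is added~\cite{Joh77}. We always run Dijkstra's algorithm on these adjusted weights and convert its output back to true distances.

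\section{Eccentricities and Diameter Algorithm}\label{sec:alg}

The algorithm is a nested dissection~\cite{LRT79} that summarizes the rest of the graph by a table of distances, as in~\cite{FR06}. A recursive call receives a connected vertex set $P$, called a \emph{piece}, together with the table of distances $d_{G-P}(a,a')$ for $a,a'\in N(P)$. The first call has $P=V(G)$ and an empty table.

Let $G_P$ be the digraph on $P\cup N(P)$ that contains every arc of $G$ with an end in $P$, and a \emph{shortcut} $(a,a')$ of weight $d_{G-P}(a,a')$ for every finite entry of the table. The call proceeds as follows.

\begin{enumerate}
\item \textbf{Separate.} Apply Theorem~\ref{thm:sep} to $G[P]$ to obtain a set $S_P$. The \emph{children} of $P$ are the vertex sets of the components of $G[P]-S_P$. Put $B=S_P\cup N(P)$, so that $N(Q)\subseteq B$ for every child $Q$.

\item \textbf{Handle sources in the separator.} Run Dijkstra's algorithm in $G_P$ to and from each vertex of $B$. For each $u\in S_P$, record $\max_{x\in P}d_G(u,x)$.

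\item \textbf{Handle sources in the children.} Do the following for each child $Q$.
\begin{enumerate}
\item Run Dijkstra's algorithm in $G_P-Q$ from each vertex of $N(Q)$.
\item For each component $H$ of $G-Q$ that meets $P$, list $N(Q)\cap V(H)$ as $s_1,\dots,s_b$ in their order around $Q$ (Section~\ref{sec:profiles}). Build the structure of Theorem~\ref{thm:ds} on the rows
\[
f_x(i)=d_H(s_i,x),\qquad x\in P\cap V(H).
\]
For each $u\in Q$, query it with $\omega(i)=d_G(u,s_i)$ and record the answer for $u$.
\item Recurse on $Q$, with the table obtained in Step 3(a).
\end{enumerate}
\end{enumerate}

For each vertex we output the largest value recorded for it. The largest output is the diameter.

\subsection{Correctness}

\paragraph*{The required distances are available.}
For any $Q\subseteq P$, including $Q=\emptyset$, distances in $G_P-Q$ agree with those in $G-Q$. Indeed, every shortcut expands to a path of $G-P\subseteq G-Q$. Conversely, take a path of $G-Q$ with both ends in $P\cup N(P)$. Each maximal subpath that avoids $P$ starts and ends in $N(P)$, so it can be replaced by a shortcut that is no longer.

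Hence Step 2 computes distances in $G$, and Step 3(a) computes distances in $G-Q$. The latter also identify the components $H$: every component contains a vertex of $N(Q)$, and two vertices share a component exactly when their distance in $G-Q$ is finite. The rows in Step 3(b) are unimodal by Lemma~\ref{lem:planar} below.

\paragraph*{Every pair is covered.}
Let $u\in Q$ and $x\in V(H)$. After its last vertex in $Q$, a shortest $u$-to-$x$ path steps to some $s_i$ and stays in $H$. Therefore
\[
d_G(u,x)=\min_i\bigl(d_G(u,s_i)+d_H(s_i,x)\bigr),
\]
and Step 3(b) records $\max_{x\in P\cap V(H)}d_G(u,x)$. In particular, every value recorded for $u$ is a true distance from $u$. Now let $u,x$ be arbitrary, and let $P$ be the deepest piece containing both. Either $u\in S_P$, or $u$ lies in a child that does not contain $x$. In both cases the call on $P$ records for $u$ a value of at least $d_G(u,x)$.

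\subsection{Running time}

Since degrees are at most three, the children $Q$ of $P$ satisfy $\sum_Q|N(Q)|\le3|B|$. The call on $P$ thus makes $O(|B|)$ runs of Dijkstra's algorithm on graphs of size $O(|P|+|B|^2)$. By Theorem~\ref{thm:ds}, its data structures and queries take $\OO(|B||P|)$ time in total. As $|B||P|\le|P|^{3/2}+|B|^3$ and $|S_P|=O(\sqrt{|P|})$, the call costs
\[
\OO\bigl(|P|^{3/2}+|N(P)|^3\bigr),
\]
excluding recursion.

The recursion has $\lambda=O(\log n)$ levels, and the pieces on one level are disjoint. So $\sum_P|P|^{3/2}\le\lambda n^{3/2}$. For the second term, note that $N(P)$ is covered by the separators of the at most $\lambda$ ancestors of $P$. Also, a fixed vertex lies in $N(P)$ for at most $3\lambda$ pieces $P$, so $\sum_P|N(P)\cap S|\le3\lambda|S|$ for every set $S$. By convexity,
\[
\sum_P|N(P)|^3
\le\lambda^2\sum_{P'}\sum_P|N(P)\cap S_{P'}|^3
\le3\lambda^3\sum_{P'}|S_{P'}|^3
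=\OO(n^{3/2}).
\]
This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:planar} and Theorem~\ref{thm:ds}.

\section{Unimodal Families}\label{sec:unimodal}

\subsection{Characterizing Unimodality}

A \emph{cyclic interval} is an interval of $[b]$, possibly empty, or the complement of one. A set fails to be a cyclic interval exactly when four columns, in cyclic order, lie alternately inside and outside it. A cyclic interval that omits column $1$ is an ordinary interval.

\begin{definition}\label{def:unimodal}
A family of rows $f_x:[b]\to\R$ is \emph{unimodal} if $\{i:f_y(i)-f_x(i)>\theta\}$ is a cyclic interval for all rows $x,y$ and all $\theta\in\R$.
\end{definition}

Exchanging $x$ and $y$ gives the same property with $<$ in place of $>$.

\subsection{Distance Profiles form a Unimodal Family}\label{sec:profiles}

Let $Q$ be a connected vertex set. For each vertex of $N(Q)$, choose one edge joining it to $Q$. Contract a spanning tree of $G[Q]$ to a single vertex $q$. The rotation of the chosen edges at $q$ defines the \emph{order around $Q$} of $N(Q)$. It can be found in $O(|Q|)$ time by walking around the tree.

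The next lemma is a variant of~\cite[Lemma~7]{ZP26} and has the same proof. It is the last place where the graph appears.

\begin{lemma}\label{lem:planar}
Let $H$ be a component of $G-Q$, and let $s_1,\dots,s_b$ be the vertices of $N(Q)\cap V(H)$ in their order around $Q$. The rows $f_x(i)=d_H(s_i,x)$, for $x\in V(H)$, form a unimodal family.
\end{lemma}

\begin{proof}
Suppose that the condition fails for $x,y,\theta$, and write $\Delta(s)=d_H(s,y)-d_H(s,x)$. Then there are $a,c,a',c'$ in this cyclic order around $Q$ with $\Delta(a),\Delta(a')>\theta\ge\Delta(c),\Delta(c')$. Take shortest paths in $H$ from $a$ and $a'$ to $x$, and from $c$ and $c'$ to $y$.

The first two paths contain an undirected simple path from $a$ to $a'$, which the chosen edges close into a cycle through $q$. The chosen edges $qc$ and $qc'$ leave $q$ on opposite sides of this cycle. The last two paths join $c$ to $c'$ and avoid $q$, so they meet the cycle in a vertex of $H$. By symmetry, assume that the paths from $a$ and from $c$ share a vertex. Exchanging their tails gives
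\[
d_H(a,y)+d_H(c,x)\le d_H(a,x)+d_H(c,y).
\]
This says that $\Delta(a)\le\Delta(c)$, a contradiction.
\end{proof}

\subsection{Data Structures for Upper Envelopes}

Fix a unimodal family with $k$ rows and $b$ columns, and write $f_x^s(t)=f_x(t)-f_x(s)$. Let $R_s(x)$ and $L_s(x)$ be the lexicographic ranks, among all rows, of the sequences
\[
\bigl(f^s_x(s+1),\dots,f^s_x(b)\bigr)
\qquad\text{and}\qquad
\bigl(f^s_x(s-1),\dots,f^s_x(1)\bigr),
\]
where equal sequences get equal ranks. Thus $R_s(y)-R_s(x)$ has the sign of the first nonzero value of $f_y^s-f_x^s$ to the right of $s$, and is zero if there is none. The same holds for $L_s$ going left.

We obtain $R_s$ from $R_{s+1}$ by sorting the pairs $(f_x^s(s+1),R_{s+1}(x))$, as in radix sort or the positional Burrows--Wheeler transform~\cite{Dur14}. The ranks $L_s$ are symmetric. All ranks are computed once, in $\OO(kb)$ time.

The following lemma corresponds to~\cite[Lemma~10]{ZP26}. The tree in its proof is the usual one for envelopes~\cite{OvL81,KMNS17}.

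\begin{lemma}\label{lem:envelope}
Given a column $s$ and a nonempty set $Y$ of rows, one can build in $\OO(|Y|)$ time a structure that returns $\max_{x\in Y}f_x^s(t)$ for any column $t$ in $\OO(1)$ time.
\end{lemma}

\begin{proof}
We treat $t\ge s$; a mirror-image structure treats $t<s$. We find a row that maximizes the pair $K_x(t)=(f_x^s(t),R_t(x))$ lexicographically.

We claim that if $R_s(x)\le R_s(y)$, then the columns $t$ with $K_y(t)>K_x(t)$ form a prefix of $[s,b]$. Put $\delta=f_y^s-f_x^s$. The inequality holds exactly when $\delta$ has a nonzero value on $[t,b]$ and the first such value is positive. The cyclic interval $\{\delta>0\}$ omits $s$, so it meets $[s,b]$ in an interval. If this interval is empty, the inequality never holds. If it is $[i,j]$, then $R_s(x)\le R_s(y)$ forces $\delta=0$ on $[s,i-1]$, and the inequality holds exactly on $[s,j]$. This proves the claim.

Sort $Y$ by $R_s$, split it into a lower half $Y_0$ and an upper half $Y_1$, and recurse on both, stopping at single rows. The set of $t$ with $\max_{y\in Y_1}K_y(t)>\max_{x\in Y_0}K_x(t)$ is a union of intersections of prefixes, hence a prefix. Find its end by binary search, using the two recursive structures, and store it. A query descends into $Y_1$ if $t$ lies in the prefix, and into $Y_0$ otherwise. A query takes $O(\log|Y|)$ time, and each of the $O(|Y|)$ nodes is built with $O(\log b)$ queries.
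\end{proof}

\section{Farthest Vertex Data Structure}\label{sec:ds}

Fix a query $\omega$. To avoid ties between columns, add $i\varepsilon$ to $\omega(i)$, where $\varepsilon$ is a positive infinitesimal. Numbers become pairs that are compared lexicographically, and we drop the $\varepsilon$-part of the final answer. The rows $f_x$ are not perturbed. Put
\[
g_x(i)=\omega(i)+f_x(i),\qquad M=\max_x\min_i g_x(i).
\]
An \emph{entry} is a pair $(x,s)$ of a row and a column, and its \emph{value} is $g_x(s)$. A column $t$ \emph{beats} $(x,s)$ if $g_x(t)<g_x(s)$. So $M\ge D$ if and only if some entry of value at least $D$ is unbeaten.

\subsection{Height Ordering}

The \emph{height} of $(x,s)$ is $h_x(s)=g_x(s)-f_x(1)$. Because of the perturbation, entries with equal values or equal heights lie in the same column. Number the rows, and order all entries lexicographically by
\[
\bigl(h_x(s),\,R_s(x),\,L_s(x),\,x\bigr).
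\]
This total order is never listed explicitly. Its restriction to one column $s$ does not depend on $\omega$, so we can precompute the position $\pi_s(x)$ of $(x,s)$ within its column.

The following lemma is what allows us to delete columns.

\begin{lemma}[Deletion lemma]\label{lem:delete}
Let column $j$ lie strictly between columns $s$ and $t$, and suppose that $g_x(t)<g_x(s)<g_x(j)$. If an entry $(y,s')$ comes after $(x,s)$ and $g_y(j)\le g_y(s')$, then $s$ or $t$ beats $(y,s')$.
\end{lemma}

\begin{proof}
Suppose not, so that $h_y(j)\le h_y(s')\le\min\{h_y(s),h_y(t)\}$. Put $\theta=h_y(s')-h_x(s)\ge0$ and $\Delta=h_y-h_x$. The function $\Delta$ differs from $f_y-f_x$ by a real constant. Since $h_x(t)<h_x(s)<h_x(j)$, we have
\[
\Delta(1)=0,\qquad\Delta(s)\ge\theta,\qquad\Delta(j)<\theta,\qquad\Delta(t)>\theta.
\]
If $\Delta(s)>0$, then the cyclic interval $\{i:\Delta(i)>\max\{0,\Delta(j)\}\}$ contains $s$ and $t$ but neither $1$ nor $j$. This is impossible.

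Otherwise $\Delta(s)=\theta=0$. The two entries have equal height, so $s'=s$. Moreover $\Delta=f_y^s-f_x^s$. The sets $\{\Delta<0\}$ and $\{\Delta>0\}$ omit $1$ and $s$, so each is an ordinary interval lying on one side of $s$. They contain $j$ and $t$, respectively. Hence they lie on the same side of $s$, and the negative one is nearer to $s$. On the other side $\Delta$ vanishes. So one of the ranks $R_s,L_s$ is smaller for $y$ than for $x$, and the other is equal. Then $(y,s')$ comes before $(x,s)$, a contradiction.
\end{proof}

\subsection{The Sweep}

To decide whether $M\ge D$, we keep a sorted doubly linked list $A$ of columns and a cursor in the order of entries. Initially $A=[b]$ and the cursor precedes all entries. An entry is \emph{pending} if it comes strictly after the cursor. A pending entry $(x,s)$ is a \emph{candidate} if $s\in A$, $g_x(s)\ge D$, and no neighbor of $s$ in $A$ beats it. We repeat the following steps.

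\begin{enumerate}
\item \textbf{Guess.} If there is no candidate, answer \emph{no}. Otherwise move the cursor to the first candidate $(x,s)$.
\item \textbf{Check.} Walk outward from $s$ along $A$, alternating between the two sides as long as both last, until a column $t$ beats $(x,s)$. If no column of $A$ does, answer \emph{yes}.
\item \textbf{Delete.} Remove from $A$ all columns strictly between $s$ and $t$.
\end{enumerate}

\begin{lemma}\label{lem:sweep}
The sweep answers yes if and only if $M\ge D$. It takes $\OO(b)$ time, plus $O(b)$ searches for the first candidate in a given column.
\end{lemma}

\begin{proof}
\emph{Running time.} The column $t$ is not a neighbor of $s$, so Step 3 deletes $m\ge1$ columns, and the preceding walk took $O(m)$ steps. Hence there are at most $b$ iterations, and all walks, including a final successful one, take $O(b)$ time.

Keep the first candidate of each column of $A$, if it has one, in a priority queue. After Step 3, discard those of the deleted columns and recompute those of $s$ and $t$. Every other column keeps its neighbors, and its stored candidate is still pending, so it needs no update.

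\emph{Correctness.} We show that at the start of each iteration, every pending entry $(y,s')$ satisfies:
\begin{enumerate}
\item[(a)] if it is unbeaten, then $s'\in A$;
\item[(b)] if it is beaten, then it is beaten by some column $j\in A$.
\end{enumerate}
This holds initially. Consider an entry that is still pending after the cursor moves to $(x,s)$, and in case (a) put $j=s'$. In both cases $g_y(j)\le g_y(s')$, and there is nothing to prove unless Step 3 deletes $j$. If it does, then the walk passed $j$ before stopping at $t$, so $g_x(t)<g_x(s)<g_x(j)$. By Lemma~\ref{lem:delete}, $s$ or $t$ beats $(y,s')$. This excludes case (a). It also preserves (b), since $s$ and $t$ stay in $A$.

If the sweep answers yes, then its last guess is unbeaten by (b), so $M\ge D$. Conversely, suppose that some entry of value at least $D$ is unbeaten. By (a), it is a candidate for as long as it is pending. During that time the sweep can neither answer no nor skip it, and if the sweep guesses it, the answer is yes.
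\end{proof}

\subsection{Finding Candidates via Range Searching}

\begin{lemma}\label{lem:candidate}
After $\OO(kb)$ preprocessing that does not depend on $\omega$, the first candidate in a given column $s\in A$ can be found, or shown not to exist, in $\OO(1)$ time.
\end{lemma}

\begin{proof}
For each column $s$, represent row $x$ by the point $(f_x(s),\pi_s(x),R_s(x))$. Apply Theorem~\ref{thm:range} to these points, and Lemma~\ref{lem:envelope} to each canonical subset. This takes $\OO(k)$ time per column.

Say that row $x$ \emph{passes} a column $t\ne s$ if $t$ does not beat $(x,s)$, that is, if $f_x^s(t)\ge\omega(s)-\omega(t)$. The envelopes decide in $\OO(1)$ time whether a box contains a row that passes $t$. By binary search on the third coordinate, they also find such a row with the least or the greatest $R_s$.

Having value at least $D$ is a lower bound on the first coordinate. Being pending is a lower bound on the second, found by binary search for the cursor in column $s$. A further binary search, on an upper bound for $\pi_s$, reduces our task to deciding whether a box contains a row that passes every neighbor of $s$ in $A$. This is immediate unless $s$ has two neighbors $l<s<r$.

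In that case, among the rows in the box, let $x$ be one that passes $r$ with the least $R_s$, and let $y$ be one that passes $l$ with the greatest $R_s$. We claim that if any row $z$ in the box passes both columns, then $x$ or $y$ does. Indeed, $x$ and $y$ then exist, and $R_s(x)\le R_s(z)\le R_s(y)$. Suppose that $x$ fails $l$ and $y$ fails $r$. Then $\delta=f_y^s-f_x^s$ satisfies $\delta(l)>0$, $\delta(s)=0$ and $\delta(r)<0$. As $R_s(x)\le R_s(y)$, we also have $\delta(i)>0$ for some $s<i<r$. The columns $l<s<i<r$ lie alternately inside and outside $\{\delta>0\}$, contradicting unimodality. So it suffices to test $x$ and $y$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:ds}}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
The preprocessing computes the ranks $R_s,L_s$ and the positions $\pi_s$, builds the structures of Lemma~\ref{lem:candidate}, and sorts each column of $f$. This takes $\OO(kb)$ time.

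Given $\omega$, Lemmas~\ref{lem:sweep} and~\ref{lem:candidate} decide whether $D\le M$ in $\OO(b)$ time, for any $D$. Since $M$ is the value of an entry, it suffices to find in each column the largest value that is at most $M$, if there is one, and return the maximum of these. Each column of $g$ is a shift of a column of $f$, so it is already sorted.

We run the $b$ binary searches simultaneously, in the manner of Megiddo~\cite{Meg83}. Each of the $O(\log k)$ rounds probes at most one value per column. We sort these values and locate $M$ among them with $O(\log b)$ sweeps, which answers all probes of the round. The total query time is $\OO(b)$.
\end{proof}

\section{Conclusion}

The $\OO(n^{3/2})$ bound follows from small separators and from the unimodality of distances around a connected set. Two questions raised in~\cite{ZP26} are left open by our proof.

\begin{enumerate}
\item \textbf{A smaller exponent.} Our algorithm writes down all distances between the vertices and the top separator. A faster one would have to avoid this.
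\item \textbf{The Wiener index.} The sweep stops at the first row minimum it finds. We do not know how to sum all row minima within the same time.
\end{enumerate}

\subsection*{AI Methodology}
This proof was developed and written by an AI model, starting from~\cite{ZP26}. The algorithm has not been implemented.

\end{document}
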